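\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{Sharp gap asymptotics of the directions in\\ quadratic quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
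\noindent Let $F(s)$ be the limiting gap distribution of the directions in the Ammann--Beenker-like quasicrystal studied by Hammarhjelm. We prove that
\[F(s)=Cs^{-2}+\bigl(D\log s+\Psi(\log s)\bigr)s^{-3}+Es^{-4}\log s+O(s^{-4}),\]
where $C,D,E$ are explicit positive constants and $\Psi$ is periodic and not constant. The best previous bound for the error after the first term was $O(s^{-5/2}\sqrt{\log s})$. For every real quadratic field and every regular window containing the origin in its interior, we find the exact order of this error and the tail of the gap density. For polygonal windows we obtain an expansion with remainder $O(s^{-4}\log s)$, which also covers rhombic Penrose tilings.
\end{abstract}

\section{Introduction}

Let $\mc P\subset\R^2$ be locally finite. A point $x\in\mc P\setminus\{0\}$ is \emph{visible} if the open segment from $0$ to $x$ contains no point of $\mc P$. We write $\widehat{\mc P}$ for the set of visible points. The directions of the $\widehat N(T)$ visible points of norm less than $T$ divide the circle $\R/\Z$ into $\widehat N(T)$ arcs. The lengths of these arcs, multiplied by $\widehat N(T)$, are the \emph{normalised gaps}. If the proportion of normalised gaps that are at least $s$ tends to a limit $F(s)$ as $T\to\infty$, then $F$ is called the \emph{limiting gap distribution} of $\mc P$.

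Boca, Cobeli and Zaharescu \cite{BCZ} computed $F$ for $\Z^2$, and Marklof and Str\"ombergsson \cite{MS10} treated affine lattices. Following numerical work of Baake, G\"otze, Huck and Jakobi \cite{BGHJ}, it was shown in \cite{MS15} that $F$ exists and is continuous for every regular planar cut-and-project set. Hammarhjelm \cite{H21} then proved that
\[F(s)=C_{\mc P}s^{-2}+O(s^{-17/8})\]
for the set obtained from $\Z[\sqrt2]^2$ and a regular octagon. Hammarhjelm, Str\"ombergsson and Yu \cite[Section 1.3]{HSY} proved that $F(s)\sim a_{\mc P}s^{-2}$ for every real quadratic field and every open Jordan measurable window containing the origin. For convex windows they obtained
\begin{equation}\label{eq-HSY}
F(s)=a_{\mc P}s^{-2}+O\bigl(s^{-5/2}\sqrt{\log s}\bigr),
\end{equation}
by estimating $\int_s^\infty F$ with error $O(s^{-2}\log s)$ and using the monotonicity of $F$. To our knowledge \eqref{eq-HSY} is the best bound known, also for the octagon. (In \cite{HSY} directions are counted with multiplicity, which replaces $F(s)$ by $\kappa F(\kappa s)$ for a constant $\kappa$.)

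In this article we determine the true size of the error and the terms that make it up. We write $R(s)=O^*(B(s))$ if $R$ is locally Lipschitz for large $s$ and
\[|R(s)|+|sR'(s)|\ll B(s)\]
for almost all large $s$. An expansion with such a remainder can be differentiated once, so it also describes the gap density $-F'$. Our main result is the following; it is proved in Section \ref{sec-oct}.

\begin{thmA}
Let $K=\Q(\sqrt2)$, let $\si$ be its non-trivial automorphism, and put $\la=1+\sqrt2$. Let $\mc W$ be the open regular octagon of side $\sqrt2$, centred at the origin, with four sides parallel to the axes. For $\mc P=\{v\in\Z[\sqrt2]^2:\si(v)\in\mc W\}$ we have
\[F(s)=C_{\mc P}s^{-2}+\bigl(D_{\mc P}\log s+\Psi(\log s)\bigr)s^{-3}+E_{\mc P}s^{-4}\log s+O^*(s^{-4})\]
as $s\to\infty$, where, with $\zeta=\zeta_K(2)$,
\[C_{\mc P}=\frac1{\sqrt2\,\la\zeta^2},\qquad
D_{\mc P}=\frac{5+2\sqrt2}{24\sqrt2\,\la^4\zeta^3\log\la},\qquad
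E_{\mc P}=\frac{5(14+9\sqrt2)}{144\,\la^6\zeta^4\log\la}.\]
The function $\Psi$ is continuously differentiable with period $\log\la$. Its $k$th Fourier coefficient has modulus $\asymp|k|^{-5/2}$ for large $|k|$; in particular $\Psi$ is not constant.
\end{thmA}

Thus the error in \eqref{eq-HSY} has exact order $s^{-3}\log s$ for this set, and $F$ has no expansion in powers of $s$ and $\log s$ beyond that order.

Most of the argument is general. Let $K\subset\R$ be any real quadratic field and $M\ge1$ an integer. For each $j\in\OK^2/M\OK^2$ let $\mc W_j\subset\R^2$ be a bounded open set, possibly empty, whose boundary has measure zero. Assume that $0\in\mc W_0$, and put
\begin{equation}\label{eq-P}
\mc P=\{v\in\OK^2:\si(v)\in\mc W_{v\bmod M}\}.
\end{equation}
The sets in the main theorem of \cite{HSY} are those with $M=1$.

\begin{thmB}
For $\mc P$ as in \eqref{eq-P} there are a constant $a_{\mc P}>0$ and a positive non-decreasing function $L_{\mc P}(s)=o(s)$, defined in Section \ref{sec-gen}, with the following properties as $s\to\infty$. Statements about $F'$ hold almost everywhere.
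\begin{enumerate}
\item[(i)] $F$ is locally Lipschitz for large $s$, and
\[F(s)-a_{\mc P}s^{-2}\asymp L_{\mc P}(s)s^{-3},\qquad -F'(s)=2a_{\mc P}s^{-3}+O\bigl(L_{\mc P}(s)s^{-4}\bigr).\]
\item[(ii)] If every window is a finite union of open convex sets, then $L_{\mc P}(s)\ll\log s$, and
\[F(s)-a_{\mc P}s^{-2}\sim L_{\mc P}(s)s^{-3},\qquad -F'(s)-2a_{\mc P}s^{-3}\sim3L_{\mc P}(s)s^{-4}.\]
If the convex sets have $C^2$ boundaries, then $L_{\mc P}$ has a finite limit.
\item[(iii)] If every window is a finite union of open convex polygons, then
\[F(s)=a_{\mc P}s^{-2}+\bigl(b_{\mc P}\log s+\Psi_{\mc P}(\log s)\bigr)s^{-3}+O^*(s^{-4}\log s),\]
where $b_{\mc P}>0$ and $\Psi_{\mc P}$ is Lipschitz and periodic.
\end{enumerate}
\end{thmB}

The remainder in (iii) is optimal by Theorem A. For unrestricted windows there is no uniform power saving in (i); see Remark \ref{rem-cusp}. Part (iii) applies to the vertex sets of non-singular Ammann--Beenker, shield, T\"ubingen triangle and rhombic Penrose tilings, seen from a vertex. As in \cite{HSY}, the assumption $0\in\mc W_0$ is kept throughout. We prove that the periodic term is non-constant only in the setting of Theorem A.

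The proof begins with a reduction to the cusps of a Hilbert modular group, as in \cite{H21,HSY} and, for ordinary lattices, \cite{MS11}. The new step is to differentiate the resulting integral exactly, before estimating anything. This expresses $F$ through the distances to the first points of finitely many one-dimensional quasicrystals.

Section \ref{sec-background} contains the background. In Section \ref{sec-exact} we derive the exact formula, and in Section \ref{sec-asymp} we prove Theorem B and then Theorem A.

\section{Background and set-up}\label{sec-background}

Implied constants may depend on $\mc P$. We use row vectors, and $I(\cdot)$ is the indicator function.

\subsection{The limiting gap distribution}

Let $H=\SL_2(\R)^2$, and embed $\SL_2(K)$ in $H$ by $\gamma\mapsto(\gamma,\si(\gamma))$. Let $\Gamma\subset\SL_2(\OK)$ be the principal congruence subgroup of level $M$, and let $\mu$ be the invariant probability measure on $\Gamma\backslash H$. For $h=(h_1,h_2)\in H$ put
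\[\mc P^h=\{vh_1: v\in\OK^2,\ \si(v)h_2\in\mc W_{v\bmod M}\}.\]
By \cite[Sections 2.2 and 2.3.1]{MS14}, $\mc P$ is a regular cut-and-project set, and its associated random set is $\mc P^h$ with $h$ distributed according to $\mu$. Define
\[V(t)=\mu\{\Gamma h:\mc P^h\cap T=\emptyset\},\]
where $T$ is an open triangle of area $t/2$ with a vertex at $0$. By invariance of $\mu$, the choice of $T$ does not matter. Let $\theta(\widehat{\mc P})>0$ be the density of $\widehat{\mc P}$ and put $\tau=2/\theta(\widehat{\mc P})$. By \cite[Corollary 3, Theorem 4 and Section 11]{MS15} we have $F(s)=-\frac{d}{ds}V(\tau s)$. Hence
\begin{equation}\label{eq-Ff}
F(s)=\frac{f(\tau s)}{\tau s^2},\qquad\text{where } f(t):=-t^2V'(t).
\end{equation}

An invertible linear map applied to $\mc P$ does not change $F$ \cite[Section 1.2]{HSY}. Up to such a map, the first three tilings mentioned above have vertex sets of the form \eqref{eq-P} with $M=1$ and a polygonal window \cite[Section 1.5]{HSY}. The vertex set of a non-singular rhombic Penrose tiling consists of those elements of $\Z[\eta]$, $\eta=e^{2\pi i/5}$, whose conjugate under $\eta\mapsto\eta^2$ lies in a window depending on the class modulo $1-\eta$. Four of the windows are pentagons and the fifth is empty \cite{dB}. Since $\Z[\eta]=\OK+\OK\eta$ for $K=\Q(\sqrt5)$, moving a vertex to the origin gives a linear image of a set \eqref{eq-P} with $M=5$.

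\subsection{Rectangles and chords}

For a fractional ideal $\mf b$ let $\mc L_{\mf b}=\{(\be,\si(\be)):\be\in\mf b\}\subset\R^2$.

\begin{lem}\label{lem-box}
Every translate of $\mc L_{\mf b}$ meets every open axis-parallel rectangle whose area exceeds a constant depending on $\mf b$.
\end{lem}

\begin{proof}
The lattice is invariant under $\mathrm{diag}(u,\si(u))$ for each unit $u$, so we may assume that the sides of the rectangle have bounded ratio. The claim is then clear.
\end{proof}

\begin{lem}\label{lem-chord}
Let $U\subset\R^2$ be bounded, open and convex, and let $m$ be a linear form of norm $\asymp1$. If $y\in m(U)$ has distance $\delta$ from the endpoints of $m(U)$, then the chord $U\cap\{m=y\}$ has length $\gg_U\delta$. If $\partial U$ is $C^2$, the length is $\gg_U\delta^{1/2}$.
\end{lem}

\begin{proof}
The length is a concave function of $y\in m(U)$ whose supremum is $\gg1$. In the $C^2$ case, every boundary point is also touched by an inscribed disc of fixed radius.
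\end{proof}

\section{An exact formula for $F(s)$}\label{sec-exact}

\subsection{Coordinates in the cusps}

Let $\la$ be the least unit greater than $1$ with $\la\equiv1\pmod M$. Fix a norm $\|\cdot\|$, with polygonal unit ball, on the space of linear forms on $\R^2$, and put
\[\mc A=\{m:1<\|m\|\le\la\}.\]
A \emph{chart} consists of a fractional ideal $\mf a$, a sign, and a family $\mc W_{\al,\be}$ of the given windows indexed by $(\al,\be)\in\mf a\times\mf a^{-1}$. We require that $\mc W_{\al,\be}$ depend only on $(\al,\be)$ modulo $M(\mf a\times\mf a^{-1})$ and that $\mc W_{0,0}=\mc W_0$. Given $m$, choose a form $m^*$ such that $\det(m,m^*)=\pm1$, with the sign of the chart. For $x=(x_1,x_2)\in\R^2$ put
\begin{align*}
J_{\al,\be}(m)&=\{m^*(w):w\in\mc W_{\al,\be},\ m(w)=\si(\al)\},\\
\mc Z(m,x)&=\{(\al,\al x_1+\be):\si(\al)x_2+\si(\be)\in J_{\al,\be}(m)\}.
\end{align*}
The set $\mc Z(m,x)$ depends only on $x$ modulo $\mc L_{M\mf a^{-2}}$. We write $\PP$ and $\EE$ for probability and expectation when $x$ is uniform on this torus. Another choice of $m^*$ only translates $x_2$, so it does not change the law of $\mc Z$.

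Let $\triangle(p,q,t)$ be the open triangle with vertices $(0,0)$, $(p,0)$ and $(q,t/p)$.

\begin{lem}\label{lem-cusp}
There are finitely many charts, each with a positive weight, with the following property. Let $\Omega$ be the disjoint union of one copy of $\mc A$ for each chart, and let $d\omega$ be the weight times Lebesgue measure $dm$. For every sufficiently large $p_0$ and all $t\ge t_0(p_0)$,
\begin{equation}\label{eq-cusp}
V(t)=\frac1t\int_\Omega\iint_{0<q<p<p_0}\PP\bigl(\mc Z\cap\triangle(p,q,t)=\emptyset\bigr)\,dq\,dp\,d\omega.
\end{equation}
If $K=\Q(\sqrt2)$ and $M=1$, there are four charts, each with $\mf a=\OK$ and weight $1/(16\zeta_K(2))$.
\end{lem}

\begin{proof}
The group $\Gamma$ has finitely many orbits of lines in $K^2$. Each orbit contains a line $K(0,1)\gamma$ with $\gamma\in\SL_2(K)$ and $\OK^2=(\mf a\times\mf a^{-1})\gamma$ for a fractional ideal $\mf a$; see \cite[Chapter I]{vdG}. Fix one such $\gamma$ for each orbit, and let $\mc W_{\al,\be}$ be the window of $(\al,\be)\gamma$. Write
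\[\gamma h=\left(\begin{pmatrix}1&x_1\\0&1\end{pmatrix}k_1,\ \begin{pmatrix}1&x_2\\0&1\end{pmatrix}k_2\right).\]
Here $k_1^{-1}$ has columns $\ell,\ell^*$ and $k_2^{-1}$ has columns $m,m^*$, and the second columns are chosen as measurable functions of the first. Haar measure is a constant times $d\ell\,dm\,dx$. In the coordinates $(\ell,\ell^*)$ the set $\mc P^h$ is $\mc Z(m,x)$. With $v=(0,1)\gamma$ we have
\[\ell=\det(\,\cdot\,,vh_1),\qquad m=\det(\,\cdot\,,\si(v)h_2).\]

The stabiliser of $K(0,1)$ in $\gamma\Gamma\gamma^{-1}$ consists of the matrices $\left(\begin{smallmatrix}u&\nu\\0&u^{-1}\end{smallmatrix}\right)$, where $u\equiv1\pmod M$ is a unit and $\nu\in M\mf a^{-2}$. Such a matrix divides $\ell$ by $u$ and $m$ by $\si(u)$. So the region where $m\in\mc A$ and $x$ runs over the torus covers the quotient by the stabiliser with constant multiplicity, equal to $1$ or $2$.

Let $T$ have vertices $0$, $(1,0)$ and $(0,t)$, and put $p=\ell(1,0)$, $q=\ell(0,t)$. Then $d\ell=dp\,dq/t$. We make three observations.

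First, if $\mc P^h\cap T=\emptyset$, then some line in $K^2$ satisfies $\max(|p|,|q|)\|m\|\ll1$. Indeed, fix a disc $\mc B\subset\mc W_0$ centred at $0$. The lattice $\{(vh_1,\si(v)h_2):v\in M\OK^2\}$ misses $T\times\mc B$. By the flatness theorem \cite{KL}, some non-zero vector of the dual lattice varies by $O(1)$ on $T\times\mc B$. Dual vectors have the form $v\mapsto\mathrm{Tr}\det(v,v_1)$, where the entries of $v_1$ lie in a fixed fractional ideal. For the line $Kv_1$, this dual vector is $(\nu\ell,\si(\nu)m)$ with $\nu\neq0$ in a fixed fractional ideal. Thus $|\nu|\max(|p|,|q|)\ll1$ and $|\si(\nu)|\|m\|\ll1$. The claim follows since $|\nu\si(\nu)|\gg1$.

Second, for large $t$, at most one line admits coordinates with $m\in\mc A$ and $|p|,|q|<p_0$. Two such lines would give a non-zero element $\delta=\det(v,\tilde v)$ of a fixed fractional ideal with
\[|\delta|=|\det(\ell,\tilde\ell)|\le2p_0^2/t,\qquad|\si(\delta)|=|\det(m,\tilde m)|\ll1,\]
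which is impossible.

Third, suppose that $m\in\mc A$, $|p|,|q|<p_0$ and $pq<0$. Then $T$ meets $\{\ell=0\}$ in a segment of $\ell^*$-length $t/|p-q|$, and $J_{0,0}(m)$ contains an interval of length $\gg1$. For large $t$, Lemma \ref{lem-box} gives a point $(0,\be)$ of $\mc Z$ in this segment, so $\mc P^h\cap T\ne\emptyset$.

Consequently $V(t)$ is a sum over $\gamma$ of integrals over $m\in\mc A$, the torus, and the region $pq>0$, $|p|,|q|<p_0$. Split this region into four parts according to the sign of $p$ and of $|p|-|q|$. Let $\ell^*$ vanish at the vertex of $T$ where $|\ell|$ is largest. After changing the signs of the coordinates, and interchanging $p$ and $q$ if necessary, $T$ becomes $\triangle(p,q,t)$ with $0<q<p$. The corresponding sign changes of $\al,\be,x,m,m^*$ give four charts for each $\gamma$. This proves \eqref{eq-cusp}.

For $K=\Q(\sqrt2)$ and $M=1$ there is one orbit of lines, the multiplicity is $2$, and the torus has area $\sqrt8$. Haar measure is $8^{-3/2}\zeta_K(2)^{-1}d\ell\,dm\,dx$ by \cite[Section 4.2]{H21}. This gives the stated weight.
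\end{proof}

Call $\al\in\mf a\cap(0,p_0)$ \emph{active} at $\omega\in\Omega$ if some $J_{\al,\be}(m)$ is non-empty. This forces $|\si(\al)|\ll1$, so all active values belong to a fixed finite set $\mc S$. Every $\al\in M\mf a\cap(0,p_0)$ with $|\si(\al)|$ small enough is active for all $m\in\mc A$. We fix $p_0$ so large that there are always at least two active values. List them as $\al_1<\al_2<\cdots$, and end the list with $p_0$. For an active value $\al_i$ put
\[z_i=\min\{z>0:(\al_i,z)\in\mc Z\},\]
and let $v_i$ be the length of the longest interval contained in one of the sets $J_{\al_i,\be}(m)$.

For $\be$ in a fixed class, the points $(\al_ix_1+\be,\si(\al_i)x_2+\si(\be))$ form a uniformly distributed translate of $\mc L_{M\mf a^{-1}}$. Lemma \ref{lem-box} and a first moment bound therefore give
\begin{equation}\label{eq-z}
z_i\ll1/v_i,\qquad\PP(z_i\le Z)\ll Z\max_\be|J_{\al_i,\be}(m)|.
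\end{equation}
Translating $x_1$ shows that the points of $\mc Z$ on a vertical line form a stationary process. Hence $\PP(Z<z_i\le Z+Z')$ is non-increasing in $Z$. So $\PP(z_i>Z)$ is convex in $Z$, and on the whole range $Z>0$ we have
\begin{equation}\label{eq-convex}
\PP(z_i>Z)=O^*\bigl(\PP(z_i>Z/2)\bigr).
\end{equation}

\subsection{Differentiating $V(t)$}

Put $u=pq/t$ and $n=p^2/t$. For $0<\al<p$ and $z>0$, the point $(\al,z)$ belongs to $\triangle(p,q,t)$ if and only if
\[n-\frac{p-\al}{z}<u<\frac\al z.\]
Only the lowest positive point on each vertical line matters. Thus the triangle is empty exactly when $u$ lies in
\begin{equation}\label{eq-free}
(0,n)\setminus\bigcup_{\al_i<p}\Bigl(n-\frac{p-\al_i}{z_i},\ \frac{\al_i}{z_i}\Bigr),
\end{equation}
where an interval with reversed endpoints is empty. Let $N=N(\omega,x,p,t)$ be the number of components of \eqref{eq-free}. It is bounded, and it depends on $t$ and the $z_i$ only through the ratios $z_i/t$. If $N\ne0$, then $\min(\al_i,p-\al_i)<nz_i$ whenever $\al_i<p$. Hence
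\begin{equation}\label{eq-star}
N\ne0\quad\Longrightarrow\quad z_i\gg t(p-\al_i)\ \text{ for all }\al_i<p.
\end{equation}
As $n$ varies with $p$ and the $z_i$ fixed, the order of the endpoints in \eqref{eq-free} can change only at the positive numbers
\begin{equation}\label{eq-Y}
Y=Y_1+Y_2,\qquad Y_1\in\{0,\al_k/z_k\},\quad Y_2\in\{0,(p-\al_j)/z_j\},
\end{equation}
where $\al_j,\al_k<p$.

For each of the finitely many values $\xi$ of $\al_2/\al_1$, define
\[Q_\xi(Z)=\int_{\{\al_2/\al_1=\xi\}}\al_1^2\,\PP(\al_1z_1>Z)\,d\omega,\qquad Q=\sum_\xi Q_\xi.\]
For $r\ge2$ define
\[k_r(\omega,t)=\EE\int_{\al_r}^{\al_{r+1}}N\,p\,dp,\]
with $k_r=0$ if there are fewer than $r$ active values.

\begin{prop}\label{prop-exact}
For all large $t$ we have $f(t)=a+f_1(t)+f_2(t)$, where
\[a=\frac12\int_\Omega\al_1^2\,d\omega,\qquad f_2(t)=\sum_{r\ge2}\int_\Omega k_r(\omega,t)\,d\omega,\]
and
\begin{equation}\label{eq-f1}
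f_1(t)=\sum_\xi\int_1^\xi\left[Q_\xi\Bigl(\frac{t(\rho-1)}{\rho^2}\Bigr)+Q_\xi\Bigl(\frac t{\rho^2}\Bigr)-Q_\xi\Bigl(\frac t\rho\Bigr)\right]\rho\,d\rho.
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda(p,n)$ be the measure of \eqref{eq-free}. Since $dq=t\,du/p$, Lemma \ref{lem-cusp} gives
\[V(t)=\int_\Omega\EE\int_0^{p_0}\Lambda(p,p^2/t)\,\frac{dp}p\,d\omega.\]
The function $\Lambda$ is continuous and piecewise linear in $n$. Away from the points \eqref{eq-Y}, the left endpoint of each component is constant and the right endpoint moves with speed $1$. Hence $\partial_n\Lambda=N$. For fixed $t$, $\omega$ and $x$, the equations $p^2/t=Y$ have finitely many solutions $p$. Dominated convergence now gives
\[f(t)=\int_\Omega\EE\int_0^{p_0}N\,p\,dp\,d\omega.\]
For $p<\al_1$ we have $N=1$, which contributes $a$. For $\al_1<p<\al_2$ at most one interval is removed, and almost everywhere
\[N=I\Bigl(z_1>\frac{t(p-\al_1)}{p^2}\Bigr)+I\Bigl(z_1>\frac{t\al_1}{p^2}\Bigr)-I\Bigl(z_1>\frac tp\Bigr).\]
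Substituting $p=\al_1\rho$ gives $f_1$. The range $p>\al_2$ gives $f_2$.
\end{proof}

\subsection{Triangles crossing two or more active lines}

\begin{lem}\label{lem-multi}
There is $c>0$ such that, for $r\ge2$ and $1\le i\le r$,
\[k_r(\omega,t)=O^*\bigl(\PP(z_1>ct)\min\{1,(tv_i)^{-1}\}\bigr),\]
uniformly in $\omega$. The bound remains uniform if the $J_{\al,\be}$ are replaced by arbitrary bounded open sets with the same periodicity in $\be$ and the same active values.
\end{lem}

\begin{proof}
Put $\varepsilon=\min\{1,(tv_i)^{-1}\}$ and let $\al_r<p<\al_{r+1}$. Distinct elements of $\mc S$ differ by $\gg1$. So if $N\ne0$, then \eqref{eq-star} and \eqref{eq-z} give
\begin{equation}\label{eq-supp}
z_j\gg t\quad(j<r),\qquad p-\al_r\ll\varepsilon.
\end{equation}
This proves the bound for $k_r$ itself.

Let $t'=(1+\eta)t$ with $0<\eta<1$. It remains to show that the set of $(p,x)$ where $N$ has different values at $t$ and $t'$ has measure $\ll\eta\varepsilon\,\PP(z_1>ct)$. On this set \eqref{eq-supp} holds, and one of the boundedly many expressions \eqref{eq-Y} satisfies
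\begin{equation}\label{eq-cross}
p^2/t'\le Y\le p^2/t.
\end{equation}
Fix this expression.

Suppose first that $Y_2=(p-\al_r)/z_r$ and $z_r\le t/(4p_0)$. For fixed $x$, the solutions $p$ of \eqref{eq-cross} form boundedly many intervals. On them
\[\frac d{dp}\log\frac Y{p^2}=\frac1{z_rY}-\frac2p\ge\frac t{z_rp^2}-\frac2p\ge\frac t{2z_rp^2}.\]
Their total length is therefore $\ll\eta z_r/t$. This is $\ll\eta\varepsilon$: for $i=r$ use \eqref{eq-z}, and for $i<r$ note that \eqref{eq-supp} forces $\varepsilon\asymp1$. Since $x$ must satisfy $z_1\gg t$, this case is complete.

In all other cases, $z_1$ and the heights $z_j,z_k$ that occur in $Y$ exceed $c_1t$ for a constant $c_1>0$. For $z_k$ this follows from \eqref{eq-cross}; for $z_j$ it follows from \eqref{eq-supp} or from $z_r>t/(4p_0)$. Fix $p$, and let $\mc X$ be the set of $x$ satisfying these lower bounds and \eqref{eq-cross}. Consider a segment
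\[x+(e,0),\qquad 0\le e\le c_1t/(2p_0).\]
When $e$ decreases, each height $z_l$ decreases with speed $\al_l<p_0$ until it reaches $0$. Suppose that $x+(e_0,0)\in\mc X$. Then $z_1>c_1t/2$ at $x$, and the heights occurring in $Y$ are linear on $[0,e_0]$. On that interval, omitting any absent term,
\[\frac d{de}\frac1Y=\frac{Y_1\al_k/z_k+Y_2\al_j/z_j}{Y^2}\gg\frac{Y_1^2+Y_2^2}{Y^2}\gg1.\]
By \eqref{eq-cross}, $1/Y$ is confined on $\mc X$ to an interval of length $\ll\eta t$. Thus $\mc X$ occupies a proportion $O(\eta)$ of the segment, and misses it unless $z_1>c_1t/2$ at $x$. Averaging over $x$ and using translation invariance gives
\[\PP(\mc X)\ll\eta\,\PP(z_1>c_1t/2).\]
Integrating over $p-\al_r\ll\varepsilon$ finishes the proof. No further property of the sets $J_{\al,\be}$ was used.
\end{proof}

\section{Asymptotics of the limiting gap distribution}\label{sec-asymp}

\subsection{General windows}\label{sec-gen}

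Put
\[L(t)=\int_0^tQ(Z)\,dZ,\qquad B(t)=\frac1{t^2}\int_0^tZQ(Z)\,dZ\le\frac{L(t)}t.\]
The quantities in Theorem B are
\[a_{\mc P}=a/\tau,\qquad L_{\mc P}(s)=\tau^{-2}L(\tau s).\]
Since $0<z_1<\infty$, the function $Q$ is non-increasing, positive near $0$, and tends to $0$. Hence $L$ is positive and concave, and $L(t)=o(t)$. Also $Q(ct)\ll_cB(t)$ for each $c>0$.

Fix $\rho_0\in(1,2)$ smaller than every $\xi$. In the part $\rho<\rho_0$ of the first term of \eqref{eq-f1}, substitute $y=(\rho-1)/\rho^2$. Then $\rho\,d\rho=\psi(y)\,dy$, where $\psi$ is smooth and
\begin{equation}\label{eq-psi}
\psi(y)=\frac{\rho^4}{2-\rho}=1+5y+O(y^2),\qquad\psi\ge1.
\end{equation}
With $y_0=(\rho_0-1)/\rho_0^2$ we obtain
\begin{equation}\label{eq-split}
f_1(t)=\int_0^{y_0}Q(ty)\psi(y)\,dy+R(t),
\end{equation}
where $R(t)\ge0$ is the rest of \eqref{eq-f1}. Every argument of $Q_\xi$ in $R(t)$ is $\asymp t$.

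\begin{prop}\label{prop-gen}
We have $f(t)=a+L(t)/t+O^*(B(t))$ and $f(t)-a\gg L(t)/t$.
\end{prop}

\begin{proof}
By \eqref{eq-convex} and Lemma \ref{lem-multi}, both $R(t)$ and $f_2(t)$ are $O^*(Q(ct))$ for some $c>0$. Replacing $\psi$ and $y_0$ by $1$ in \eqref{eq-split} changes the integral by
\[O^*\Bigl(\int_0^1Q(ty/2)\,y\,dy\Bigr)=O^*(B(t)),\]
and leaves $L(t)/t$. This proves the first claim. Since $R$ and $f_2$ are non-negative and $L$ is concave, we also have $f(t)-a\ge L(y_0t)/t\ge y_0L(t)/t$.
\end{proof}

\begin{proof}[Proof of Theorem B(i) and (ii)]
We have $t(L(t)/t)'=Q(t)-L(t)/t$. So Proposition \ref{prop-gen} and \eqref{eq-Ff} give
\begin{align*}
F(s)&=a_{\mc P}s^{-2}+L_{\mc P}(s)s^{-3}+O\bigl(B(\tau s)s^{-2}\bigr),\\
-F'(s)&=2a_{\mc P}s^{-3}+3L_{\mc P}(s)s^{-4}+O\bigl(B(\tau s)s^{-3}\bigr).
\end{align*}
Together with the lower bound in Proposition \ref{prop-gen}, this proves (i).

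Now let the windows be finite unions of convex sets, which we call \emph{pieces}. If $z_1>Z$, then $v_1\ll1/Z$. By Lemma \ref{lem-chord}, $\si(\al_1)$ is then within $O(1/Z)$ of an endpoint of $m(U)$ for some piece $U$. These endpoints are homogeneous in $m$, and $\si(\al_1)$ belongs to a finite set of non-zero numbers. So on each ray, $m\in\mc A$ is confined to a set of length $O(1/Z)$. Hence $Q(Z)\ll1/Z$, which gives $L(t)\ll\log t$ and $tB(t)\ll1$.

If $L$ is unbounded, it follows that $tB(t)=o(L(t))$. If $L$ is bounded, then $Q$ is monotone and integrable, so $ZQ(Z)\to0$, and again $tB(t)=o(L(t))$. This proves both asymptotic formulas in (ii). For $C^2$ boundaries the same argument gives $Q(Z)\ll Z^{-2}$, so $L$ is bounded.
\end{proof}

\subsection{Polygonal windows}\label{sec-poly}

Assume that all pieces are polygons, and fix a chart. In the plane of forms $m$, draw the lines $\{m:m(w)=\si(\al)\}$, where $\al\in\mc S$ and $w\ne0$ is a vertex of a piece. Add the lines containing the sides of $\mc A$. None of these lines passes through the origin, and they cut $\mc A$ into finitely many convex \emph{cells}. While $m$ stays in a cell, every vertex remains on the same side of each line $\{w:m(w)=\si(\al)\}$. In particular the active values are constant there.

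Let $e$ be a side of a cell, lying on the line $\{m:m(w_0)=1\}$. Call an active value $\al$ \emph{thin along $e$} if, whenever $\{w:m(w)=\si(\al)\}$ meets a piece of some $\mc W_{\al,\be}$, it separates the single vertex $\si(\al)w_0$ from the other vertices of that piece.

\begin{lem}\label{lem-poly}
Let $\mc C$ be a cell. Put $\Theta_1(m,t)=\PP(z_1>t)$ and $\Theta_r=k_r$ for $r\ge2$. Then
\[\int_{\mc C}\Theta_r(m,t)\,dm=\frac{A(t)}t+O^*(t^{-2}\log t),\]
where $A\ge0$ is locally Lipschitz on $(0,\infty)$ and $A(\la^2t)=A(t)$. If $r=1$, the logarithm can be omitted, and $A>0$ provided that $\al_1$ is thin along some side of $\mc C$.
\end{lem}

\begin{proof}
By \eqref{eq-z}, \eqref{eq-convex} and Lemma \ref{lem-multi}, there is a constant $C$ such that
\begin{equation}\label{eq-Theta}
\Theta_r=O^*\bigl(I(tv_1\le C)\min\{1,(tv_i)^{-1}\}\bigr)\qquad(1\le i\le r).
\end{equation}
All the estimates below use this bound, so they hold for $t\,\partial_t\Theta_r$ as well as for $\Theta_r$.

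Let $\delta\le\delta'$ be the distances from $m$ to the nearest and second nearest of the lines drawn above. The set where $\delta\le\varepsilon$ and $\delta'\le\varepsilon'$ has area $O(\varepsilon\varepsilon')$. Let $\mc C_e$ be the part of $\mc C$ where the nearest line is the one containing the side $e$. On $\mc C_e$, Lemma \ref{lem-chord} gives $v_i\gg\delta$ for all $i$, and $v_i\gg\delta'$ if $\al_i$ is not thin along $e$.

Suppose that some $\al_i$ with $i\le r$ is not thin. Then $\mc C_e$ contributes at most a constant times
\[\int_{\delta\ll1/t}\min\{1,(t\delta')^{-1}\}\,dm\ll t^{-2}\log t,\]
by dyadic decomposition in $\delta'$. If $r=1$, we even have $\delta'\ll1/t$ on the support, and the contribution is $O^*(t^{-2})$.

Suppose instead that $\al_1,\dots,\al_r$ are all thin. Near $e$, write $m=\rho m_0$ with $m_0(w_0)=1$, and choose $m^*$ with $m^*(w_0)=0$. Thus $m^*=m_0^*/\rho$. A point $\si(\al)w_0+y$ lies on the line $\{m=\si(\al)\}$ exactly when $m_0(y)=\si(\al)(1-\rho)/\rho$, and then $m^*$ takes the value $m_0^*(y)/\rho$ there. Each chord is a chord of a cone with apex $\si(\al)w_0$, and $\rho-1$ has a fixed sign on $\mc C$. Therefore
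\[J_{\al_i,\be}(m)=y_e\,J^0_{\al_i,\be}(m_0)\quad(i\le r),\qquad y_e:=|\rho-1|/\rho^2,\]
with sets $J^0$ that do not depend on $\rho$. Moreover $dm=c_e(1+O(y_e))\,dy_e\,dm_0$, where $dm_0$ is arc length and $c_e>0$.

For $m_0$ in the interior of $e$ and any $y>0$, let $\Theta^0(m_0,y,t)$ be $\Theta_r$ computed from the sets $yJ^0(m_0)$. It satisfies \eqref{eq-Theta} with $v_i\gg y$, so it vanishes unless $y\ll1/t$. Within distance $O(1/t)$ of the line containing $e$, on the side of $\mc C$, the conditions $m\in\mc C_e$ and $m_0\in e$ agree outside $O(1/t)$-neighbourhoods of the endpoints of $e$. These neighbourhoods have area $O(t^{-2})$. Hence
\begin{equation}\label{eq-model}
\int_{\mc C_e}\Theta_r\,dm=c_e\int_e\int_0^\infty\Theta^0(m_0,y,t)\,dy\,dm_0+O^*(t^{-2}).
\end{equation}

The substitution $(\be,x_1,x_2)\mapsto(\la^2\be,\la^2x_1,\la^{-2}x_2)$ preserves the classes of $\be$ modulo $M\mf a^{-1}$ and the measure on the torus. It divides the sets $J$ by $\la^2$ and multiplies the heights $z_i$ by $\la^2$. Thus
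\[\Theta^0(m_0,\la^{-2}y,\la^2t)=\Theta^0(m_0,y,t).\]
So $t$ times the double integral in \eqref{eq-model} is invariant under $t\mapsto\la^2t$, and it is $O^*(1)$ by \eqref{eq-Theta}. For $r=1$ it is positive, because $\Theta^0\to1$ as $y\to0$ by \eqref{eq-z}. Summing over the sides of $\mc C$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem B(iii)]
By Lemma \ref{lem-poly}, $tf_2(t)$ is a Lipschitz periodic function of $\log t$ plus $O^*(t^{-1}\log t)$. The same lemma gives
\[Q_\xi(Z)=A_\xi(Z)/Z+O^*(Z^{-2}),\qquad A_\xi(\la^2Z)=A_\xi(Z).\]
Put $A=\sum_\xi A_\xi$ and $\mc E(Z)=Q(Z)-A(Z)/Z$. On all of $(0,\infty)$ we have $\mc E(Z)=O^*(\min\{Z^{-1},Z^{-2}\})$. Let $b$ be the mean of $A$ as a function of $\log Z$. Integration gives
\[L(Z)=b\log Z+\Phi_0(\log Z)+O^*(Z^{-1}),\]
where $\Phi_0$ is periodic and $\Phi_0'(\log Z)=A(Z)-b$. Write $\psi=1+(\psi-1)$ in \eqref{eq-split}. We get
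\begin{equation}\label{eq-f1poly}
f_1(t)=\frac{b\log t+\Phi(\log t)}t+\int_0^{y_0}\mc E(ty)(\psi(y)-1)\,dy+O^*(t^{-2}),
\end{equation}
where
\begin{equation}\label{eq-Phi}
\Phi(\log t)=b\log y_0+\Phi_0(\log(y_0t))+\int_0^{y_0}A(ty)\frac{\psi(y)-1}y\,dy+tR^0(t),
\end{equation}
and $R^0$ is $R$ with $Q_\xi(Z)$ replaced by $A_\xi(Z)/Z$. The function $\Phi$ is Lipschitz and has period $2\log\la$. The integral in \eqref{eq-f1poly} is $O^*(t^{-2}\log t)$ by \eqref{eq-psi}. Now \eqref{eq-Ff} gives the expansion, with $b_{\mc P}=b/\tau^2$.

It remains to prove that $b>0$. Fix a chart, and for any $m\ne0$ let $\al_1(m)$ be the least positive $\al$ with some $J_{\al,\be}(m)$ non-empty. Then $\al_1(\si(\la)m)=\la\al_1(m)$. The images of the cells under the powers of $\si(\la)$ tile the punctured plane. The function $\al_1$ is constant on each tile but not globally constant. So two tiles with a common boundary segment carry different values. After rescaling, the tile with the smaller value $\al$ is a cell, and the segment lies in one of its sides $e$.

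When $m$ crosses this segment at a generic point, $\al$ ceases to be active. The only vertex that can change sides of $\{w:m(w)=\si(\al)\}$ is $\si(\al)w_0$. Hence $\al$ is thin along $e$, and Lemma \ref{lem-poly} gives $A>0$.
\end{proof}

\subsection{The octagon and the proof of the main result}\label{sec-oct}

Let $\mc P$ be as in Theorem A, so that $M=1$ and $\la=1+\sqrt2$. We have $\theta(\widehat{\mc P})=1/\zeta$ by \cite[Theorem 4.9]{H22}, and hence $\tau=2\zeta$. Take $\|m\|=\sup_{\mc W}m$. The active values and the chord lengths are the same in all four charts, whose total weight is $1/(4\zeta)$.

The unit ball of our norm is a regular octagon of circumradius $\sqrt2/\la$. Adjacent vertices $n_1,n_2$ satisfy
\[|\det(n_1,n_2)|=\Delta:=\sqrt2/\la^2.\]
Thus $\mc A$ has area $4\Delta(\la^2-1)=8\sqrt2/\la$.

A value $\al$ is active exactly when $|\si(\al)|<\|m\|$. The only $\al\in\Z[\sqrt2]$ with $0<\al<\la$ and $|\si(\al)|<\la$ are $1$, $\sqrt2$ and $2$. So $\al_1=1$ on $\mc A$, and $a=\sqrt2/(\la\zeta)$. This recovers the constant $C_{\mc P}=a/\tau$ of \cite{H21}.

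The condition $v_1\ll1/t$ forces $\|m\|-1\ll1/t$. For large $t$ we then have $\al_2=\la$ and $v_2\gg1$. It follows that $Q=Q_\la$ for large arguments, and Lemma \ref{lem-multi} with $i=2$ gives
\begin{equation}\label{eq-f2oct}
f_2(t)=O^*(t^{-2}).
\end{equation}

Let $\phi(Z,v)$ be the probability that a random translate of $\mc L_{\OK}$ misses an axis-parallel rectangle with sides $Z$ and $v$. For $k=1,2$ put
\[H_k(Z)=Z^k\int_0^\infty\phi(Z,v)v^{k-1}\,dv.\]
Since $\phi(\la Z,v/\la)=\phi(Z,v)$, we have $H_k(\la Z)=H_k(Z)$.

\begin{lem}\label{lem-Qoct}
As $Z\to\infty$,
\[Q(Z)=\frac2{3\la^4\zeta}\,\frac{H_1(Z)}Z+\frac{2\sqrt2}{3\la^6\zeta}\,\frac{H_2(Z)}{Z^2}+O^*(Z^{-3}).\]
\end{lem}

\begin{proof}
We have $Q(Z)=(4\zeta)^{-1}\int_{\mc A}\phi(Z,v_1(m))\,dm$. Only chords of length $O(1/Z)$ contribute, and such a chord cuts off one vertex of $\mc W$. Let the sides at this vertex lie on $\{n_1=1\}$ and $\{n_2=1\}$. Write
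\[m=\rho\bigl((1-u)n_1+un_2\bigr),\qquad0<u<1,\qquad dm=\Delta\,\rho\,d\rho\,du.\]
For $y$ near $1$, the triangle $\mc W\cap\{m>y\}$ has area $(1-y/\rho)^2/(2\Delta u(1-u))$. Minus its derivative at $y=1$ is the $m^*$-length of the chord, so
\[v_1(m)=\frac{\rho-1}{\rho^2}\cdot\frac1{\Delta u(1-u)}.\]
Conversely, whenever $\rho$ is near $1$ and the right side is small, the line $\{m=1\}$ cuts off this vertex alone. By \eqref{eq-psi}, the image of $dm$ under $v_1$ has, for small $v$, the density
\[8\Delta^2\int_0^1u(1-u)\,\psi\bigl(v\Delta u(1-u)\bigr)\,du=\frac43\Delta^2+\frac43\Delta^3v+O(v^2).\]
Finally, $\phi(Z,v)=O^*(1)$ in $Z$ by \eqref{eq-convex}, and $\phi(Z,v)=0$ unless $v\ll1/Z$. Integrating in $v$ gives the result.
\end{proof}

\begin{lem}\label{lem-H}
For $\chi\in2\pi i\Z/\log\la$ we have
\[\int_1^\la H_1(Z)Z^{-\chi}\frac{dZ}Z=\frac{2\la^2+4\cdot2^{-\chi/2}}{4\sqrt2\,(1-\chi)(2-\chi)},\qquad
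\int_1^\la H_2(Z)\frac{dZ}Z=\frac{14+9\sqrt2}{12\sqrt2}.\]
\end{lem}

\begin{proof}
This is a three-gap computation; compare \cite{MS17}. Let $1\le Z\le\la$. Order the points of a translate of $\mc L_{\OK}$ in the strip $(0,Z)\times\R$ by their second coordinates. The successor of a point is obtained by adding the first of the vectors
\[(1,1),\quad(-\sqrt2,\sqrt2),\quad(2,2),\quad(1-\sqrt2,\la),\quad(2-\sqrt2,1+\la)\]
that keeps it in the strip. These are all the vectors of $\mc L_{\OK}$ in $(-\la,\la)\times(0,1+\la]$. The vertical gap $g$ occurs for first coordinates in an interval of length $w_g$, as follows:
\[\begin{array}{c|cccc}
&w_1&w_{\sqrt2}&w_\la&w_{1+\la}\\\hline
1\le Z\le\sqrt2&Z-1&0&Z+1-\sqrt2&\sqrt2-Z\\
\sqrt2\le Z\le\la&Z-1&Z-\sqrt2&\la-Z&0
\end{array}\]
The lattice has covolume $\sqrt8$, so $\phi(Z,v)=8^{-1/2}\sum_gw_g\max(g-v,0)$. With $S_j=\sum_gw_gg^j$ this gives
\[H_1(Z)=\frac{ZS_2(Z)}{4\sqrt2},\qquad H_2(Z)=\frac{Z^2S_3(Z)}{12\sqrt2}.\]
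The functions $S_j$ are linear between the points $1,\sqrt2,\la$. At these points $S_3$ takes the values $12+9\sqrt2$, $6+6\sqrt2$ and $3\sqrt2$. Hence $\int_1^\la ZS_3(Z)\,dZ=14+9\sqrt2$.

The slopes of $S_2$ on the two intervals are $-2\la$ and $-2\sqrt2$. Extend $S_2$ by $S_2(\la Z)=S_2(Z)/\la$. It is continuous, and its derivative jumps by $2\la^2$ at $1$ and by $2$ at $\sqrt2$. Two integrations by parts over a period give the first formula.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem-Qoct}, the function $A=A_\la$ of Section \ref{sec-poly} is $2H_1/(3\la^4\zeta)$. It is invariant under $Z\mapsto\la Z$, so $\Phi$ has period $\log\la$. Lemma \ref{lem-H} with $\chi=0$ gives
\[b=\frac2{3\la^4\zeta}\cdot\frac{5+2\sqrt2}{4\sqrt2\log\la}.\]
On $(0,\infty)$ we also have
\[\mc E(Z)=\frac{2\sqrt2}{3\la^6\zeta}\,\frac{H_2(Z)}{1+Z^2}+O^*\bigl(\min\{Z^{-1},Z^{-3}\}\bigr).\]
Since $\psi(y)-1=5y+O(y^2)$, the integral in \eqref{eq-f1poly} equals
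\[\frac{10\sqrt2}{3\la^6\zeta\,t^2}\int_0^{y_0t}\frac{ZH_2(Z)}{1+Z^2}\,dZ+O^*(t^{-2})=b'\,\frac{\log t}{t^2}+O^*(t^{-2}),\]
where Lemma \ref{lem-H} gives
\[b'=\frac{5(14+9\sqrt2)}{18\la^6\zeta\log\la}.\]
Combining this with \eqref{eq-f2oct} and \eqref{eq-Ff} proves the expansion, with
\[D_{\mc P}=b/\tau^2,\qquad E_{\mc P}=b'/\tau^3,\qquad\Psi(x)=\tau^{-2}\bigl(\Phi(x+\log\tau)+b\log\tau\bigr).\]

Now let $k\ne0$ and $\chi=2\pi ik/\log\la$. By \eqref{eq-Phi}, the $k$th Fourier coefficient of $\Phi$ is that of $x\mapsto A(e^x)$ multiplied by
\[\frac{y_0^\chi}\chi+\int_0^{y_0}y^\chi\,\frac{\psi(y)-1}y\,dy+\int_1^\la\bigl(\rho^{3-2\chi}-\rho^{2-\chi}\bigr)\,d\rho+\int_{\rho_0}^\la\Bigl(\frac{\rho-1}{\rho^2}\Bigr)^{\chi-1}\rho\,d\rho.\]
The first three terms are $O(1/|k|)$, by integration by parts. The phase $\log((\rho-1)/\rho^2)$ of the last integral has exactly one critical point, namely $\rho=2\in(\rho_0,\la)$, and it is non-degenerate. By stationary phase, the multiplier has modulus $\asymp|k|^{-1/2}$ for large $|k|$.

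Since $2\la^2>4$, Lemma \ref{lem-H} shows that the coefficient of $A(e^x)$ has modulus $\asymp k^{-2}$. So the coefficients of $\Phi$, and those of $\Psi$, have modulus $\asymp|k|^{-5/2}$ for large $|k|$. In particular $\Psi$ is continuously differentiable and not constant.
\end{proof}

\begin{rem}\label{rem-cusp}
Keep $K=\Q(\sqrt2)$ and $M=1$, but for $k\ge2$ take the window
\[\mc W=\{(w_1,w_2):|w_1|<1,\ |w_2|<(1-|w_1|)^k\}.\]
With $\|m\|=\sup_{\mc W}m$ we again have $\al_1=1$ on $\mc A$. If $m=(1+\delta,m_2)$, with $\delta>0$ small and $|m_2|<\frac12$, then $|J_{1,\be}(m)|\ll\delta^k$. By \eqref{eq-z}, $Q(Z)\gg Z^{-1/k}$. Theorem B(i) therefore gives $F(s)-a_{\mc P}s^{-2}\gg s^{-2-1/k}$.
\end{rem}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
$O^*$ & a bound for both $R(s)$ and $sR'(s)$ & Section 1\\
$V$, $f$, $\tau$ & void probability, $-t^2V'(t)$, $2/\theta(\widehat{\mc P})$ & Section 2.1\\
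$\mc A$, $\Omega$ & annulus of linear forms, union of its copies & Section 3.1\\
$J_{\al,\be}$, $\mc Z$ & slices of the windows, point set in a chart & Section 3.1\\
$\al_i$, $z_i$, $v_i$ & active values, first heights, longest chords & Section 3.1\\
$N$ & number of components of \eqref{eq-free} & Section 3.2\\
$Q_\xi$, $Q$ & weighted tails of $\al_1z_1$ & Section 3.2\\
$k_r$ & contribution of $r$ active lines & Section 3.2\\
$L$, $B$ & truncated moments of $Q$ & Section 4.1\\
$\psi$ & the Jacobian in \eqref{eq-psi} & Section 4.1\\
$\phi$, $H_k$ & probability of an empty rectangle, its moments & Section 4.3
\end{tabular}
\end{center}

\end{document}
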